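\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RBe}{R_{\rm Be}}
\newcommand{\RC}{R_{\rm C}}

\title{\boldmath Charge-independent constraints on $U(1)'$ explanations of the $X17$ boson from IceCube, parity violation and meson decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We derive two sum rules for the couplings of a 17 MeV $Z'$ which hold in every anomaly-free $U(1)'$ extension of the Standard Model with flavour-diagonal interactions, whatever its family-dependent charges, kinetic mixing and Higgs sector. They show that a $Z'$ responsible for the ATOMKI $^8$Be signal cannot decouple from the matter of the Earth. For a short-lived $Z'$, the IceCube limits on Non-Standard Interactions (NSIs) of neutrinos then become an absolute bound on lepton non-universality, $|C_{\nu_\tau}-C_{\nu_\mu}|<4\times10^{-6}$. We also solve in closed form the model previously confronted with IceCube data and find that its allowed region yields at most 6\% of the $^8$Be signal. Using nuclear-spin-dependent parity violation in caesium, we show that a short-lived $Z'$ yields at most one third of the $^{12}$C signal, for any value of the poorly known axial matrix element. Finally, if the published leading-order rate for $K_L\to\pi^0\pi^0Z'$ is adopted, no model of the class reaches either signal, for any lifetime or invisible width.}

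\begin{document}
\maketitle\flushbottom

\section{Introduction}
\label{sec:intro}

Some of the most persistent hints of physics beyond the Standard Model (SM) come from experiments at very low energy. Among them are the excesses of $e^+e^-$ pairs reported by the ATOMKI collaboration in transitions of $^8$Be, $^4$He and $^{12}$C~\cite{Be,He,C}, which suggest a boson of about 17 MeV, the $X17$. MEG~II has seen no signal~\cite{MEG}, whereas PADME has a mild excess at the same mass~\cite{PADME}. Both vector~\cite{Feng} and axial-vector~\cite{Kozaczuk,Kahn,Barducci} mediators have been proposed. The former are in conflict with neutrino scattering~\cite{Denton} and charged pion decay~\cite{HP}, which motivates $U(1)'$ models with family-dependent charges, where both kinds of coupling appear~\cite{DelleRose}.

Enberg, Hi\c{c}y\i lmaz, Moretti, P\'erez de los Heros and Waltari~\cite{Enberg} pointed out that such models generate Non-Standard Interactions (NSIs) of neutrinos. They scanned one family of charges and concluded that IceCube data~\cite{IceCube} require nearly universal leptonic vector couplings but leave a sizeable viable region. Coherent neutrino scattering has since been studied in a similar setting~\cite{Rathsman}. Oscillation data, however, only bound the product of a neutrino coupling and the $Z'$ charge of the Earth. Unless the latter is bounded from below, they say nothing about other charge assignments.

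The status of mixed couplings is also unsettled. Fieg et al.~\cite{Fieg} set the neutrino and axial electron couplings to zero and found a tension driven by $^{12}$C. They stressed that the only calculation of the axial $^{12}$C matrix element~\cite{Mommers} is uncertain, and found an open region once $^{12}$C is dropped. Batra et al.~\cite{Batra} left $^{12}$C aside for the same reason and proposed a two-doublet model for $^8$Be and $^4$He. Hostert, Pospelov and Thompson~\cite{HPT} derived strong limits from kaon decays, which they applied to a purely vector or a purely axial $X17$.

In this paper we treat all charge assignments at once, analytically, with vector, axial and neutrino couplings simultaneously present. We obtain the missing lower bound on the charge of the Earth, remove the dependence on the $^{12}$C matrix element, and derive upper limits on the $^8$Be and $^{12}$C rates for the whole class. The $^4$He data are not used.

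Sec.~\ref{sec:model} contains the sum rules and the nuclear rates. We compute the NSI parameters in Sec.~\ref{sec:nsi} and state the IceCube limits in Sec.~\ref{sec:icecube}. The remaining constraints are given in Sec.~\ref{sec:other}, the results in Sec.~\ref{sec:results} and our conclusions in Sec.~\ref{sec:conc}.

\section{The $U(1)'$ models}
\label{sec:model}

We consider the SM gauge group times $U(1)'$, with arbitrary kinetic mixing and any scalar sector that preserves electromagnetism. We work at tree level and assume the following.
\begin{enumerate}
\item[(i)] Any additional fermions are SM singlets whose mixing with SM fermions is negligible, and the theory is free of anomalies.
\item[(ii)] The $Z'$ couplings are diagonal in the mass basis of quarks and charged leptons.
\end{enumerate}
In terms of the chiral couplings $C_{f,L}$ and $C_{f,R}$, the vector and axial couplings are $V_f=(C_{f,R}+C_{f,L})/2$ and $A_f=(C_{f,R}-C_{f,L})/2$. The left-handed neutrino couplings are $C_{\nu_\alpha}$. We write $A_\pm=A_u\pm A_d$ and $\B={\rm BR}(Z'\to e^+e^-)$, and fix the $Z'$ mass at $m=16.9$ MeV~\cite{Arias}.

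The $Z'$ couples to a linear combination of $T_3$, $Y$ and the $U(1)'$ charge $Q'$. Eliminating $T_3=Q-Y$, its coupling is
\begin{equation}
C=g_Q\,Q+X,\qquad X=g'Q'+g_Y Y,
\label{eq:decomp}
\end{equation}
with constants $g_Q$, $g'$ and $g_Y$. The generator $X$ commutes with $SU(2)_L$. If $x$ is its value on the first quark doublet, then
\begin{equation}
V_u=x+\tfrac23 g_Q+A_u,\qquad V_d=x-\tfrac13 g_Q+A_d,\qquad V_e=C_{\nu_e}-g_Q+A_e .
\label{eq:V}
\end{equation}
With $V_p=2V_u+V_d$ and $V_n=V_u+2V_d$, this gives the first sum rule,
\begin{equation}
V_e+V_p-V_n=C_{\nu_e}+A_e+A_-\equiv\rho .
\label{eq:SR1}
\end{equation}

The matrices representing $X$ on left-handed up and down quarks obey $X^uV_{\rm CKM}=V_{\rm CKM}X^d$. By (ii) both are diagonal, so $(X^u_{ii}-X^d_{jj})(V_{\rm CKM})_{ij}=0$. No element of $V_{\rm CKM}$ vanishes, hence $X=x$ on all three quark doublets. Hypercharge does not contribute to the mixed $SU(2)_L^2$ anomaly, whose cancellation therefore reads $9x+\sum_\alpha C_{\nu_\alpha}=0$. Since $V_n=3x+A_u+2A_d$, we find the second sum rule,
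\begin{equation}
V_n=A_u+2A_d-\tfrac13\left(C_{\nu_e}+C_{\nu_\mu}+C_{\nu_\tau}\right).
\label{eq:SR2}
\end{equation}
The charges of leptons and of right-handed quarks may still depend on the family.

The model of Ref.~\cite{Enberg} allows $Q'_{Q_1}=Q'_{Q_2}\neq Q'_{Q_3}$ and disregards the resulting flavour violation. We therefore treat it separately, on its own terms. The relevant charges are
\begin{gather}
Q'_{u_{1,2}}=4Q'_{Q_1},\qquad Q'_{d_{1,2}}=-2Q'_{Q_1},\qquad Q'_H=2Q'_{Q_1}+Q'_{Q_3},\nonumber\\
Q'_{L_2}=-Q'_{L_1}-6Q'_{Q_1},\qquad Q'_{L_3}=-3Q'_{Q_3},\qquad Q'_{e_1}=-Q'_{L_1}-9Q'_{Q_1}.
\end{gather}
For one Higgs doublet and $m\ll m_Z$, the Higgs vacuum is neutral under $X$, so $X=g'(Q'-2Q'_HY)$. Defining $a=g'(Q'_{Q_1}-Q'_{Q_3})/2$, one has $x=2a/3$, $C_{\nu_\alpha}=g'(Q'_{L_\alpha}+Q'_H)$ and $A_e=g'(Q'_{e_1}-Q'_{L_1}+Q'_H)/2$. Substitution gives
\begin{gather}
A_u=-A_d=-A_s=V_n=a,\qquad V_p=-V_e,\nonumber\\
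(C_{\nu_e},C_{\nu_\mu},C_{\nu_\tau})=(-3a-A_e,\;-a+A_e,\;4a).
\label{eq:exact}
\end{gather}
These couplings depend on just three numbers, $a$, $A_e$ and $V_e$.

Let us now turn to the nuclear rates. As is customary, we neglect heavy quarks in the nucleon spin. The lattice values $\Delta u=0.862$, $\Delta d=-0.424$ and $\Delta s=-0.046$~\cite{ETMC} give
\begin{equation}
A_0\equiv A_p+A_n=0.438A_+-0.092A_s,\qquad A_1\equiv A_p-A_n=1.286A_- .
\label{eq:A01}
\end{equation}
ATOMKI measures $R=\B\,\Gamma_{Z'}/\Gamma_\gamma$, with the results (see the compilation in Ref.~\cite{Fieg})
\begin{equation}
\RBe=(6\pm1)\times10^{-6},\qquad \RC=(3.6\pm0.3)\times10^{-6}.
\label{eq:data}
\end{equation}
We use one-body currents at leading order in the long-wavelength expansion. The transition energy is $\omega$ and $k=\sqrt{\omega^2-m^2}$. By parity, vector and axial amplitudes do not interfere in the total width.

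For $^8$Be, with $\omega=18.15$ MeV and $\Gamma_\gamma=1.9$ eV, one has~\cite{Feng,Kozaczuk}
\begin{align}
\frac{\RBe}{\B}&=\frac{k^3}{\omega^3}\frac{(V_p+\xi V_n)^2}{e^2}+\frac{k}{18\pi\Gamma_\gamma}\Big(2+\frac{\omega^2}{m^2}\Big)M^2\nonumber\\
&=0.529\,(V_p+\xi V_n)^2+1.94\times10^{5}\,M^2,
\label{eq:RBe}\\
M&=\sigma_nA_n+\sigma_pA_p=\tfrac12(\sigma_n+\sigma_p)A_0-\tfrac12(\sigma_n-\sigma_p)A_1 .
\label{eq:M}
\end{align}
Up to a common sign, $\sigma_n=0.132\pm0.033$ and $\sigma_p=0.047\pm0.029$~\cite{Kozaczuk}. Unless stated otherwise, we let them vary independently over these intervals. Without isospin mixing $\xi=1$, with mixing $\xi=-1.19$, and with mixing and breaking $\xi=-0.90$~\cite{Feng}. We allow any $|\xi|\le1.2$.

For the $1^-\to0^+$ transition of $^{12}$C, $\omega=17.23$ MeV and $\Gamma_\gamma=44$ eV. With positions measured from the centre of mass, the vector dipole operator is $(V_p-V_n)\sum_{\rm protons}\vec r_i$, which is proportional to the electromagnetic one. The two transverse amplitudes carry a factor $\omega$ and the longitudinal one a factor $m$, so that
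\begin{equation}
\frac{\Gamma_V}{\Gamma_\gamma}=\frac{k}{\omega}\Big(1+\frac{m^2}{2\omega^2}\Big)\frac{(V_p-V_n)^2}{e^2}.
\end{equation}
The axial amplitude is the rank-one part of $\sum_iA_i(\vec\sigma_i\cdot\vec\epsilon\,)(\vec k\cdot\vec r_i)$, namely $\frac12(\vec k\times\vec\epsilon\,)\cdot\vec S$ with $\vec S=\sum_iA_i\,\vec r_i\times\vec\sigma_i$. Summing over polarisations and including the phase space factor $k/2\pi$ gives
\begin{equation}
\Gamma_A=\frac{k^3}{12\pi}\,|\langle1^-,0|S_z|0^+\rangle|^2 .
\end{equation}
This is the uncertain matrix element, but it can be bounded using the ground state alone. Since $(\vec r\times\vec\sigma)_z^2=r_x^2+r_y^2$, the Cauchy--Schwarz and triangle inequalities give
\begin{equation}
|\langle1^-,0|S_z|0^+\rangle|\le\big\|S_z|0^+\rangle\big\|\le6\,(|A_p|+|A_n|)\sqrt{\tfrac23\langle r^2\rangle}.
\end{equation}
The point-nucleon radius of $^{12}$C is below 2.4 fm, and $|A_p|+|A_n|=\max(|A_0|,|A_1|)$. Whatever the structure of the excited state, we thus have
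\begin{equation}
\RC/\B\le3.15\,(V_p-V_n)^2+81\,\max(A_0^2,A_1^2).
\label{eq:RC}
\end{equation}

\section{Neutrino NSIs}
\label{sec:nsi}

Forward scattering through $Z'$ exchange generates the vector NSI parameters
\begin{equation}
\varepsilon^{fV}_{\alpha\alpha}=C_{\nu_\alpha}V_f/\G,\qquad \G\equiv\sqrt2G_Fm^2=4.71\times10^{-9}.
\end{equation}
The neutron-to-electron ratio of the Earth is $Y_n=1.051$~\cite{Esteban}, and oscillations depend on
\begin{equation}
\delta_\alpha\equiv\epsilon^\oplus_{\alpha\alpha}-\epsilon^\oplus_{\mu\mu}=(C_{\nu_\alpha}-C_{\nu_\mu})\,V_\oplus/\G,\qquad V_\oplus=V_e+V_p+Y_nV_n .
\label{eq:delta}
\end{equation}
By Eq.~(\ref{eq:decomp}), differences of neutrino couplings equal those of the left-handed charged leptons. As is known for generic NSIs~\cite{Esteban}, all sensitivity to them is lost when $V_\oplus=0$. In our case, however, $V_\oplus$ is not a free parameter. Eqs.~(\ref{eq:SR1}) and (\ref{eq:SR2}) give
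\begin{align}
V_\oplus&=(1+Y_n)V_n+\rho\label{eq:Earth1}\\
&=3.077A_+-0.026A_-+A_e+0.316\,C_{\nu_e}-0.684\,(C_{\nu_\mu}+C_{\nu_\tau}).
\label{eq:Earth2}
\end{align}
The photon-like coupling $g_Q$ has dropped out, and the vector charge of the Earth is tied to the isoscalar \emph{axial} coupling $A_+$, which enters the $^8$Be rate.

For the model of Ref.~\cite{Enberg}, Eq.~(\ref{eq:exact}) gives instead $V_\oplus=Y_na$ and
\begin{equation}
\delta_\tau=\frac{Y_n\,a(5a-A_e)}{\G},\qquad \delta_e=-\frac{2Y_n\,a(a+A_e)}{\G},\qquad 2\delta_\tau-\delta_e=\frac{12Y_na^2}{\G}.
\label{eq:positive}
\end{equation}
In that model IceCube measures directly the square of the axial quark coupling.

\section{Constraints on NSIs from IceCube}
\label{sec:icecube}

From atmospheric neutrino data, IceCube obtains at 90\% Confidence Level (CL)~\cite{IceCube}
\begin{equation}
\delta_\tau\in[-0.041,0.042],\qquad \delta_e\in[-2.26,-1.27]\cup[-0.74,0.32].
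\label{eq:IC}
\end{equation}
Each interval was derived with one non-zero parameter at a time. Following Ref.~\cite{Enberg}, we impose them together and treat all experimental limits as sharp cuts. Our bounds are consequences of these cuts and do not carry a combined CL.

The universal part of the neutrino couplings is limited by scattering on electrons. We adopt $|\varepsilon^{eV}_{\alpha\alpha}|\le1$ for each flavour. This is looser than the ranges of a few tenths found for NSIs with electrons in the global fit of Ref.~\cite{Coloma}.

\section{Constraints on the $U(1)'$ models from other experiments}
\label{sec:other}

We begin with the electron. The $Z'$ shifts its anomalous magnetic moment by $\Delta a_e=7.72\times10^{-6}(V_e^2-5A_e^2)$. As in Ref.~\cite{Enberg}, we use the $3\sigma$ range $\Delta a_e=(4.8\pm9.0)\times10^{-13}$~\cite{Morel} and the M{\o}ller scattering limit $|V_eA_e|\le10^{-8}$~\cite{E158,Kahn}. The former reads $-5.44\times10^{-8}\le V_e^2-5A_e^2\le1.79\times10^{-7}$. With $g_e^2=V_e^2+A_e^2$, the two together imply
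\begin{equation}
|A_e|\le1.12\times10^{-4},\qquad g_e\le4.3\times10^{-4},\qquad |V_e|+|A_e|\le4.5\times10^{-4}.
\label{eq:eup}
\end{equation}

Direct searches leave two windows, $g_e/e>6\times10^{-4}$ and $6\times10^{-5}<g_e/e<1.2\times10^{-4}$~\cite{NA64,E141,FASER}. FASER has closed the second for a protophobic vector~\cite{FASER}, but we do not assume that this carries over to our smaller nucleon couplings. We call the $Z'$ \emph{short-lived} if it lies in the first window, $g_e\ge1.8\times10^{-4}$, and decays only to $e^+e^-$ and SM neutrinos. In that case Eq.~(\ref{eq:eup}) gives $V_e^2>10^{-8}$, while the M{\o}ller limit gives $V_e^2+10^{-16}/V_e^2\ge g_e^2$. Hence
\begin{equation}
|V_e|\ge1.7\times10^{-4},\quad |A_e|\le5.9\times10^{-5},\quad |C_{\nu_\alpha}|\le\frac{\G}{|V_e|}\le2.8\times10^{-5},\quad \B\ge0.965 .
\label{eq:short}
\end{equation}
The last step uses the relation
\begin{equation}
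\B\le\frac{g_e^2}{g_e^2+\frac12\sum_\alpha C_{\nu_\alpha}^2},
\label{eq:BR}
\end{equation}
which always holds and is an equality when there are no further decay modes.

The weak charge of caesium constrains $A_eV_{\rm Cs}$, where $V_{\rm Cs}=(55V_p+78V_n)/133$. The limit used in Ref.~\cite{Enberg} corresponds to $|A_eV_{\rm Cs}|\le5.4\times10^{-12}$~\cite{Arcadi}. We only need the much weaker
\begin{equation}
|A_eV_{\rm Cs}|\le3\times10^{-11}.
\label{eq:APV}
\end{equation}

Next we consider $\pi^+\to e^+\nu Z'$. Hostert and Pospelov~\cite{HP} showed that its helicity-unsuppressed amplitude is
\begin{equation}
\sqrt2G_FV_{ud}f_\pi\,\Delta_\pi\,\epsilon^*_\mu\,\bar u\gamma^\mu P_Lv,\qquad \Delta_\pi=C_{u,R}-C_{d,R}-C_{\nu_e}+C_{e,L}.
\end{equation}
By Eq.~(\ref{eq:V}), $\Delta_\pi=2A_-$. In our class of gauge theories this amplitude therefore cannot be cancelled by adjusting the electron coupling, as is done in Ref.~\cite{Fieg}. The $\pi^+\to e^+\nu$ amplitude follows on replacing $\Delta_\pi\epsilon^*_\mu$ by the pion momentum, so $f_\pi$ cancels in the ratio of widths. For lepton pair momentum $q$, the integrated lepton tensor is $(q^\mu q^\nu-q^2g^{\mu\nu})/12\pi$. Contracting it with the polarisation sum gives $(3q^2+\lambda/4m^2)/12\pi$, where $\lambda=\lambda(m_\pi^2,q^2,m^2)$ is the K\"all\'en function. Thus
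\begin{equation}
\frac{\Gamma(\pi\to e\nu Z')}{\Gamma(\pi\to e\nu)}=\frac{\Delta_\pi^2}{96\pi^2m_e^2m^2m_\pi^4}\int_0^{(m_\pi-m)^2}\!\!\!dq^2\sqrt\lambda\,(\lambda+12m^2q^2)=\frac{0.982\,m_\pi^4\,\Delta_\pi^2}{384\pi^2m_e^2m^2},
\label{eq:pion}
\end{equation}
or ${\rm BR}(\pi\to e\nu Z')=0.162\,\Delta_\pi^2$. The SINDRUM limit on the visible mode, $6.0\times10^{-10}$~\cite{SINDRUM,HP}, then gives $\sqrt\B\,|A_-|\le3.04\times10^{-5}$.\footnote{Ref.~\cite{HP} quotes $\sqrt\B\,|\Delta_\pi|<8.5\times10^{-5}$, which is weaker by $\sqrt2$. Its longitudinal rate integrates to the leading term of Eq.~(\ref{eq:pion}) if the decay constant appearing there is 130 MeV rather than 93 MeV.} We will use
\begin{equation}
\sqrt\B\,|A_-|\le3.1\times10^{-5},\qquad \sqrt\B\,|A_1|\le4.0\times10^{-5},
\label{eq:Aminus}
\end{equation}
which for a short-lived $Z'$ also hold without the factors $\sqrt\B$.

For kaons we quote Eqs.~(III.13) and (III.14) of Ref.~\cite{HPT},
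\begin{gather}
{\rm BR}(K_L\to\pi^0\pi^0Z')=42.3\,(17\,{\rm MeV}/m)^2\,(0.22\,g_K^2-0.75\,g_Ku+u^2),\label{eq:kaon}\\
u=V_d-V_s,\qquad g_K=\tfrac12(u+3A_d+A_s)+0.08\,(A_s-A_d),\nonumber
\end{gather}
where $0.08=m_\pi^2/(m_K^2-m_\pi^2)$. KTeV limits the visible mode to $6.6\times10^{-9}$~\cite{KTeV}. Under assumption (ii) the left-handed $d$ and $s$ couplings are equal, so $u=A_d-A_s$ and $g_K=2A_d-0.08u$. The quadratic form in Eq.~(\ref{eq:kaon}) is positive definite, being at least $0.079g_K^2$ and at least $0.36u^2$. No cancellation is therefore possible, and
\begin{equation}
\sqrt\B\,|A_d-A_s|\le2.1\times10^{-5},\qquad \sqrt\B\,|A_d|\le2.3\times10^{-5}.
\label{eq:Kbound}
\end{equation}
This is our least secure input. Eq.~(\ref{eq:kaon}) is a leading-order chiral result based on one weak operator, and a flavour-singlet axial current admits a further operator with an unknown coefficient~\cite{Cornella}. We use it only for the last of our four results.

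An independent handle on the axial couplings is the dependence of parity violation in $^{133}$Cs on the nuclear spin $I=7/2$. It is described by
\begin{equation}
H=\frac{G_F}{\sqrt2}\,\kappa\;\vec\alpha\cdot\vec I\;n(r),\qquad \kappa=0.112\pm0.016,
\end{equation}
where $n$ is the normalised nuclear density~\cite{Wood,FM,Haxton}. Ref.~\cite{Fieg} used this measurement to limit $Z'$ exchange \emph{between nucleons}, $|A_pV_{\rm Cs}|<6\times10^{-8}$~\cite{Dzuba}. The $Z'$ is also exchanged directly between the electron and the nucleus, an effect considered for generic bosons in Ref.~\cite{Gaul}. Up to a sign, the potential is $V_e\sum_iA_i\,\vec\alpha\cdot\vec\sigma_i\,e^{-m|\vec r-\vec r_i|}/(4\pi|\vec r-\vec r_i|)$. We replace the sums of $\vec\sigma_i$ over protons and neutrons by $s_p\vec I/I$ and $\zeta s_p\vec I/I$. The Yukawa function has volume integral $1/m^2$, so
\begin{equation}
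|\kappa_{Z'}|=\frac{2K|s_p|}{\G\,I}\,|V_e(A_p+\zeta A_n)|,
\end{equation}
where $K$ corrects for the finite range.

The range, $1/m=12$ fm, is far below the radius of the innermost shell, about $10^3$ fm. In this region the $s_{1/2}$--$p_{1/2}$ transition density varies only as $r^{2\gamma-2}$, with $\gamma=\sqrt{1-Z^2\alpha^2}=0.916$. Averaging it over the Yukawa function gives $K\simeq\Gamma(2\gamma)(mR_N)^{2-2\gamma}\simeq0.8$ for a nuclear radius $R_N\simeq6$ fm, as in the spin-independent case~\cite{BF}. We take $K\ge0.7$. We also take $|s_p|\ge0.55$ and $-0.1\le\zeta\le0.4$, which covers the single-particle values $s_p=-7/9$, $\zeta=0$ and the estimates of Refs.~\cite{Toivanen,Stadnik}. Finally, we let the SM part of $\kappa$ lie anywhere between zero and twice the measured value, so that $|\kappa_{Z'}|\le0.14$. The outcome is
\begin{equation}
|V_e(A_p+\zeta A_n)|\le3.0\times10^{-9}.
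\label{eq:NSD}
\end{equation}

\section{Results}
\label{sec:results}

We first determine what is left of the model of Ref.~\cite{Enberg} for a short-lived $Z'$. The last relation in Eq.~(\ref{eq:positive}) and the limits (\ref{eq:IC}) give $12Y_na^2\le2.344\,\G$, or $|a|\le3.0\times10^{-5}$. Eqs.~(\ref{eq:exact}) and (\ref{eq:short}) then imply $|V_{\rm Cs}|=|78a-55V_e|/133\ge5.2\times10^{-5}$, so $|A_e|\le5.8\times10^{-7}$ by Eq.~(\ref{eq:APV}). The limit on $\delta_\tau$ now reads $5a^2-5.8\times10^{-7}|a|\le0.042\,\G/Y_n$, which gives $|a|\le6.2\times10^{-6}$. It follows that $|\delta_e|<0.02$, which is consistent with using the one-parameter interval for $\delta_\tau$. Moreover, $|M|=|1.240\sigma_n-1.332\sigma_p||a|\le0.181|a|$ and $|V_p+\xi V_n|\le4.4\times10^{-4}$. Eq.~(\ref{eq:RBe}) yields
\begin{equation}
\RBe\le3.5\times10^{-7}\qquad\text{(model of Ref.~\cite{Enberg})},
\label{eq:res1}
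\end{equation}
less than 6\% of the signal. No point of this model satisfies IceCube and explains ATOMKI. Dropping the assumption on the lifetime does not help, since Eq.~(\ref{eq:Aminus}) with $A_-=2a$ still gives $\RBe\le1.7\times10^{-6}$.

This includes the four Benchmark Points (BPs) of Ref.~\cite{Enberg}. Their listed charges and $g'$ give $|a|=(1.2\text{--}2.4)\times10^{-6}$. We could not reconcile this with the tabulated $|A_u|=(1.1\text{--}1.4)\times10^{-5}$, and the NSI parameters tabulated for BP3 and BP4 violate $2\delta_\tau-\delta_e\ge0$. Even the tabulated couplings give only $\RBe\le1.4\times10^{-6}$.

\medskip
Our second result concerns every model obeying (i) and (ii) with a short-lived $Z'$. We let $A_s$ lie between 0 and $A_d$, which includes both two-family universality and axial couplings to the first family only. If $\RBe\ge4\times10^{-6}$, the lower end of its $2\sigma$ range, then
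\begin{equation}
|V_\oplus|>5\times10^{-5}\qquad\text{and}\qquad|C_{\nu_\tau}-C_{\nu_\mu}|=|C_{\tau,L}-C_{\mu,L}|<4\times10^{-6}.
\label{eq:res2}
\end{equation}
To show this, suppose that $|V_\oplus|\le5\times10^{-5}$. Eqs.~(\ref{eq:SR1}) and (\ref{eq:Earth1}) give
\begin{equation}
(1+Y_n)V_{\rm Cs}=V_\oplus-0.848\,V_e-0.152\,\rho ,
\end{equation}
while $|\rho|\le1.18\times10^{-4}$ by Eqs.~(\ref{eq:short}) and (\ref{eq:Aminus}). Hence $|V_{\rm Cs}|\ge3.7\times10^{-5}$: the $Z'$ cannot decouple from both the Earth and the caesium nucleus. Eq.~(\ref{eq:APV}) then forces $|A_e|<10^{-6}$, and Eq.~(\ref{eq:Earth2}) gives
\begin{equation}
3.077\,|A_+|\le(5+0.08+0.1+1.684\times2.8)\times10^{-5},\qquad|A_+|\le3.22\times10^{-5}.
\end{equation}
For the stated range of $A_s$, Eq.~(\ref{eq:A01}) implies $|A_0|\le0.438|A_+|+0.046|A_-|\le1.56\times10^{-5}$. Together with $|A_1|\le4.0\times10^{-5}$, Eq.~(\ref{eq:M}) gives
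\begin{equation}
|M|\le(2.78\,\sigma_n-1.22\,\sigma_p)\times10^{-5}\le4.37\times10^{-6}.
\end{equation}
For the vector part we now have $|\rho|\le6\times10^{-5}$. Therefore $|V_n|\le5.4\times10^{-5}$, $|V_p-V_n|\le4.9\times10^{-4}$ and $|V_p+\xi V_n|\le|V_p-V_n|+2.2|V_n|\le6.1\times10^{-4}$. Altogether $\RBe\le(3.71+0.20)\times10^{-6}$, a contradiction. The second inequality in Eq.~(\ref{eq:res2}) follows from Eqs.~(\ref{eq:delta}) and (\ref{eq:IC}).

For central matrix elements, the same steps with $|V_\oplus|\le1.5\times10^{-4}$ and only $|A_e|\le5.9\times10^{-5}$ give $|A_+|\le8.4\times10^{-5}$, $|M|\le5.2\times10^{-6}$ and $\RBe<5.7\times10^{-6}$. The central ATOMKI rate thus requires $|C_{\nu_\tau}-C_{\nu_\mu}|<1.4\times10^{-6}$. For comparison, the BPs of Ref.~\cite{Enberg} have $g'|Q'_{L_3}-Q'_{L_2}|=(5.8\text{--}12)\times10^{-6}$.

\medskip
Our third result is that a short-lived $Z'$ cannot produce the $^{12}$C signal. It requires neither the second sum rule nor any assumption on $A_s$. Since $2(A_p+\zeta A_n)=(1+\zeta)A_0+(1-\zeta)A_1$, Eqs.~(\ref{eq:Aminus}) and (\ref{eq:NSD}) give
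\begin{equation}
|A_p|+|A_n|=\max(|A_0|,|A_1|)\le4.9\times10^{-5}+\frac{6.7\times10^{-9}}{|V_e|}<9\times10^{-5}.
\label{eq:axial}
\end{equation}
From the first sum rule and the M{\o}ller and neutrino scattering limits,
\begin{equation}
|V_p-V_n|\le|V_e|+\frac{10^{-8}+\G}{|V_e|}+3.1\times10^{-5}.
\end{equation}
Inserting both into Eq.~(\ref{eq:RC}) gives a convex function of $|V_e|$, whose maximum lies at an end of the allowed interval. It equals $0.89\times10^{-6}$ at $|V_e|=1.7\times10^{-4}$ and $1.11\times10^{-6}$ at $|V_e|=4.3\times10^{-4}$. Hence
\begin{equation}
\RC\le1.2\times10^{-6},
\label{eq:res3}
\end{equation}
one third of the measured value. A better calculation of the axial matrix element cannot remove this deficit. The resonance is broad and close to threshold, but even for $\omega=17.6$ MeV at fixed $\Gamma_\gamma$ the bound only rises to $2.4\times10^{-6}$.

\medskip
Finally, we add the kaon bounds (\ref{eq:Kbound}) and drop all assumptions on the lifetime, the invisible width and $A_s$. A hat will denote multiplication by $\sqrt\B$. Eq.~(\ref{eq:A01}) can be rewritten as
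\begin{equation}
A_p=P+0.862A_-,\qquad A_n=P-0.424A_-,\qquad P=0.392A_d+0.046(A_d-A_s),
\end{equation}
with $|\hat P|\le1.0\times10^{-5}$. Then $\max(|\hat A_0|,|\hat A_1|)\le4.0\times10^{-5}$ and
\begin{equation}
|\hat M|\le(\sigma_n+\sigma_p)|\hat P|+|0.424\sigma_n-0.862\sigma_p||\hat A_-|\le3.52\times10^{-6}.
\end{equation}
The maximum is at the corner $(\sigma_n,\sigma_p)=(0.165,0.018)$, while central values give $2.27\times10^{-6}$.

By the sum rules, the vector couplings can only be enhanced through large neutrino couplings, and these reduce $\B$. Indeed, Eq.~(\ref{eq:BR}) and the Cauchy--Schwarz inequality give, for any real $c_\alpha$,
\begin{equation}
\B\,\Big(\sum_\alpha c_\alpha C_{\nu_\alpha}-C_{e,L}\Big)^2\le C_{e,L}^2+2g_e^2\sum_\alpha c_\alpha^2 .
\label{eq:CS}
\end{equation}
For carbon, $V_p-V_n=C_{\nu_e}-C_{e,L}+A_-$, so Eqs.~(\ref{eq:eup}), (\ref{eq:Aminus}) and (\ref{eq:CS}) give $|\hat V_p-\hat V_n|\le7.9\times10^{-4}$. For beryllium, the two sum rules give
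\begin{equation}
V_p+\xi V_n=\Big[C_{\nu_e}-\frac{1+\xi}{3}\sum_\alpha C_{\nu_\alpha}-C_{e,L}\Big]+\Big[A_-+(1+\xi)(3A_d+A_-)\Big].
\end{equation}
Here $\sum_\alpha c_\alpha^2=(2+\xi^2)/3\le1.147$. After multiplication by $\sqrt\B$, the two brackets are at most $7.92\times10^{-4}$ and $2.51\times10^{-4}$ in magnitude, so the vector part of $\RBe$ is below $5.8\times10^{-7}$. Eqs.~(\ref{eq:RBe}) and (\ref{eq:RC}) now give, for every model obeying (i) and (ii),
\begin{equation}
\RBe\le3.0\times10^{-6},\qquad \RC\le2.1\times10^{-6}.
\label{eq:res4}
\end{equation}
These limits lie three and five experimental standard deviations below the measurements in Eq.~(\ref{eq:data}). For central matrix elements the first becomes $\RBe\le1.6\times10^{-6}$.

The kaon input cannot be omitted from the $^8$Be limit. Take $X=0$ on all doublets and, in units of $7.5\times10^{-6}$, axial couplings $(4,4,-11)$ for $(u,c,t)$, $(8,8,-13)$ for $(d,s,b)$ and $(0,0,3)$ for $(e,\mu,\tau)$. All anomalies involving SM gauge fields cancel, and the others can be cancelled by singlets. With $V_e=2.2\times10^{-4}$, this point gives $\RBe\simeq4.2\times10^{-6}$ for central matrix elements and passes every constraint used here except Eq.~(\ref{eq:Kbound}). We do not propose it as a viable model. It shows that the hypotheses leading to Eq.~(\ref{eq:res2}) can be met. The four results are collected in Tab.~\ref{tab:summary}.

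\begin{table}[t!]
\centering\small
\begin{tabular}{l|l|l}
\hline
Models & Main inputs & Result\\
\hline
Ref.~\cite{Enberg}, short-lived & IceCube, Cs weak charge & $\RBe\le3.5\times10^{-7}$\\
Short-lived, fitting $^8$Be & IceCube, Cs weak charge, $\pi^+$ & $|C_{\nu_\tau}-C_{\nu_\mu}|<4\times10^{-6}$\\
Short-lived & Cs spin dependence, $\pi^+$ & $\RC\le1.2\times10^{-6}$\\
Any lifetime & $\pi^+$, $K_L$ & $\RBe\le3.0\times10^{-6}$, $\RC\le2.1\times10^{-6}$\\
\hline
\end{tabular}
\caption{Bounds derived in this work. The last three rows assume (i) and (ii), and the second also takes $A_s$ between 0 and $A_d$. All rows use $(g-2)_e$ and M{\o}ller scattering, and the middle two also use neutrino--electron scattering.}
\label{tab:summary}
\end{table}

\section{Conclusions}
\label{sec:conc}

Electroweak gauge invariance and anomaly cancellation relate the neutrino, electron and nucleon couplings of a light $Z'$ through two sum rules. For a short-lived $Z'$ that produces the $^8$Be signal, they close the direction in which IceCube is blind. The approximate $\mu$--$\tau$ universality found numerically in Ref.~\cite{Enberg} for one family of charges thereby becomes an absolute bound on left-handed couplings, valid for arbitrary lepton charges. That particular family turns out not to explain the anomaly at all, because IceCube directly limits its axial quark coupling.

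Spin-dependent parity violation in caesium and pion decay restrict the axial nucleon couplings of a short-lived $Z'$ to $|A_p|+|A_n|<9\times10^{-5}$. This is too small for the $^{12}$C signal, whatever the wave function of the excited state. With the leading-order kaon rate of Ref.~\cite{HPT}, both the $^8$Be and the $^{12}$C signals are out of reach for the entire class.

These statements hold for one-body nuclear currents, central photon widths and experimental limits imposed as cuts. They do not cover flavour-violating couplings, new fermions with SM charges, or heavy-quark couplings large enough to affect the nucleon axial charges. Within the class, the general $^8$Be exclusion is the result most exposed to theory errors. It would be sharpened by a better determination of $\sigma_{p,n}$ and of the flavour-singlet contribution to $K_L\to\pi^0\pi^0Z'$.

\end{document}
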